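\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Haus}[1]{\mathscr H^{#1}}
\newcommand{\Leb}[1]{\mathscr L^{#1}}
\newcommand{\Cp}{\mathcal C}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Capa}{Cap}

\begin{document}

\title{The null sets of the fractional variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all $n\ge1$, $\alpha\in(0,1)$ and $p\in[1,+\infty]$, we determine the Borel sets on which the fractional variation of every $BV^{\alpha,p}(\R^n)$ function vanishes. They are the unions of a purely $(n-1)$-unrectifiable set and a set of zero Bessel capacity. The capacity is $\Capa_{\alpha,p'}$ for $1<p<+\infty$ and $\Capa_{2\alpha/3,3/2}$ for $p=+\infty$; for $p<\frac1{1-\alpha}$ the second set is not needed. The optimal Hausdorff dimension is therefore $\max\{n-1,n-\alpha p'\}$. We also show that the precise representative exists $\Capa_{2\alpha/3,3/2}$-quasieverywhere but, even for bounded functions, need not exist $\Haus{n-\alpha}$-almost everywhere. This answers a question of Comi and Stefani.
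\end{abstract}

\maketitle

\section{Introduction}

\subsection{The fractional variation}

Fix $n\ge1$ and $\alpha\in(0,1)$. The \emph{fractional divergence} of a test field $\varphi$ is
\[
\dive^\alpha\varphi(x)=\mu_{n,\alpha}\int_{\R^n}\frac{(y-x)\cdot(\varphi(y)-\varphi(x))}{|y-x|^{n+\alpha+1}}\,dy .
\]
The constant is chosen so that the dual operator, the \emph{fractional gradient} $\nabla^\alpha$, has Fourier symbol $i\xi|\xi|^{\alpha-1}$. For $p\in[1,+\infty]$ and $f\in L^p(\R^n)$, let $D^\alpha f$ be the distribution $\varphi\mapsto-\int f\dive^\alpha\varphi\,dx$. One writes $f\in BV^{\alpha,p}(\R^n)$ when $D^\alpha f$ is a finite measure, and calls $|D^\alpha f|$ the \emph{fractional variation} of $f$, see \cite{CS19,CSS}.

Comi, Spector and Stefani \cite[Theorem 1.1]{CSS} proved that
\begin{equation}\label{eq:old}
|D^\alpha f|\ll\Haus{n-1}\quad\text{if }p<\tfrac n{1-\alpha},
\qquad
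|D^\alpha f|\ll\Haus{n-\alpha-\frac np}\quad\text{if }p\ge\tfrac n{1-\alpha}.
\end{equation}
The second estimate was extended to fractional divergence-measure fields in \cite{CS23}. We know of no later improvement of \eqref{eq:old}. Here we replace it by a necessary and sufficient condition.

\subsection{The null sets of the fractional variation}

Let $p'$ be the exponent conjugate to $p$. For $p\in(1,+\infty]$ we set
\begin{equation}\label{eq:exponents}
\Cp_p=\Capa_{\beta,q},\qquad
(\beta,q)=\begin{cases}(\alpha,p')&\text{if }p<+\infty,\\ (\frac{2\alpha}3,\frac32)&\text{if }p=+\infty,\end{cases}
\end{equation}
where $\Capa_{\beta,q}$ is the Bessel capacity. In both cases $\beta q=\alpha p'$. The associated \emph{Wolff potential} of a measure $\lambda$ is
\[
W_p^\lambda(x)=\int_0^1\left(\frac{\lambda(B_r(x))}{r^{n-\alpha p'}}\right)^{q'-1}\frac{dr}r ,
\]
so the outer exponent is $p-1$ for $p<+\infty$ and $2$ for $p=+\infty$. We write $\lambda\ll\Cp_p$ if $\lambda$ vanishes on Borel sets of zero capacity. A set is \emph{purely unrectifiable} if it meets every Lipschitz graph of dimension $n-1$ in an $\Haus{n-1}$-null set. For $n=1$ this means that it is empty.

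\begin{theorem}[Null sets of the fractional variation]\label{res:main}
Let $\alpha\in(0,1)$ and $p\in(1,+\infty]$.
\begin{enumerate}[(i)]
\item If $f\in BV^{\alpha,p}(\R^n)$, then $|D^\alpha f|\ll\Cp_p$. Equivalently, $W_p^{|D^\alpha f|}$ is finite $|D^\alpha f|$-a.e.
\item If $u\in BV(\R^n)$ and $|Du|\ll\Cp_p$, then for every $\eps>0$ there is $f\in BV^{\alpha,p}(\R^n)\cap L^1(\R^n)$ with $|D^\alpha f-Du|(\R^n)<\eps$.
\item A Borel set $E$ satisfies $|D^\alpha f|(E)=0$ for all $f\in BV^{\alpha,p}(\R^n)$ if and only if $E=E_1\cup E_2$, where $E_1,E_2$ are Borel, $E_1$ is purely unrectifiable and $\Cp_p(E_2)=0$.
\end{enumerate}
\end{theorem}

In terms of Hausdorff measures, and including $p=1$, we obtain the following.

\begin{corollary}[The optimal dimension]\label{res:haus}
Let $\alpha\in(0,1)$.
\begin{enumerate}[(i)]
\item If $p\in[1,\frac1{1-\alpha})$, a Borel set is $|D^\alpha f|$-null for all $f\in BV^{\alpha,p}(\R^n)$ if and only if it is purely unrectifiable.
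\item If $p\in[\frac1{1-\alpha},+\infty]$ and $f\in BV^{\alpha,p}(\R^n)$, then $|D^\alpha f|$ vanishes on all Borel sets of $\sigma$-finite $\Haus{n-\alpha p'}$ measure. For some such $f$, it charges a compact set of Hausdorff dimension exactly $n-\alpha p'$.
\end{enumerate}
\end{corollary}

The critical exponent is thus $\frac1{1-\alpha}$ in every dimension. Since $n-\alpha p'=p'(n-\alpha-\frac np)$, the dimension in \eqref{eq:old} is strictly improved whenever $\frac1{1-\alpha}<p<+\infty$. This includes $n=1$, where \eqref{eq:old} is described as sharp in \cite[Section 4.3]{CSS}. There is no conflict with the examples given there, which only reach dimensions larger than $1-\alpha p'$. For $p=+\infty$ the dimension is unchanged, but the bounded density proved in \cite{CSS} becomes
\begin{equation}\label{eq:square}
\int_0^1\left(\frac{|D^\alpha f|(B_r(x))}{r^{n-\alpha}}\right)^2\frac{dr}r<+\infty\qquad\text{for $|D^\alpha f|$-a.e. }x,
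\end{equation}
and the exponent $2$ cannot be lowered (Example \ref{exa:cantor}).

For $p<+\infty$, part (i) of Theorem \ref{res:main} is an instance of the classical principle that measures in a dual Sobolev space do not charge sets of zero capacity \cite{GR}. The case $p=+\infty$ is harder. It rests on the theorems of Mateu--Prat--Verdera \cite{MPV} and Jaye--Nazarov--Reguera--Tolsa \cite{JNRT}, which relate Wolff energies to the Riesz transform of a \emph{positive} measure. Our measure $D^\alpha f$ is vector-valued, and $f$ is only the trace of its matrix of Riesz transforms. However, this matrix is symmetric, because $D^\alpha f$ is curl-free. As in $Tb$ theorems with Clifford-valued $b$, the trace and the antisymmetric part together give enough information. We exploit this through the suppressed kernels of Nazarov, Treil and Volberg \cite{NTV} and an absorption argument.

For part (ii) we dualize a weak-type inequality, in the spirit of Davie and {\O}ksendal \cite{DO}. A Whitney smoothing replaces the usual multiplication by a bounded function, which would destroy the gradient structure. Part (iii) also needs a separation lemma, modelled on Rainwater's minimax argument \cite{R}.

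\subsection{The precise representative of a $BV^{\alpha,p}$ function}

Write $f_{x,r}$ for the mean of $f$ on $B_r(x)$. By \cite[Theorem 1.2]{CSS}, the \emph{precise representative} $f^\star(x)=\lim_{r\to0^+}f_{x,r}$ exists $\Haus{n-\alpha+\eps}$-a.e.\ for all $\eps>0$. Comi and Stefani \cite[Section 1.3]{CS23} asked whether it exists $\Haus{n-\alpha}$-a.e.\ when $f\in BV^{\alpha,\infty}(\R^n)$. The corresponding trace inequality was already known to fail \cite{S19}.

\begin{theorem}[The precise representative]\label{res:rep}
Let $\alpha\in(0,1)$.
\begin{enumerate}[(i)]
\item If $p\in[1,+\infty]$ and $f\in BV^{\alpha,p}(\R^n)$, then, outside a $\Cp_\infty$-null set, $f^\star(x)$ exists and
\[
\lim_{r\to0^+}\frac1{|B_r|}\int_{B_r(x)}|f-f^\star(x)|^\tau\,dy=0
\]
for all $\tau\in[1,\frac n{n-\alpha})$, and also for $\tau=\frac n{n-\alpha}$ if $n\ge2$.
\item If $H\subset\R$ is compact and $\Cp_\infty$-null in $\R$, there is a compactly supported $f\in BV^{\alpha,\infty}(\R^n)$ whose means $f_{x,r}$ have no limit at any $x\in[0,1]^{n-1}\times H$. In particular, $f^\star$ may fail to exist on a set of positive $\Haus{n-\alpha}$ measure.
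\end{enumerate}
\end{theorem}

Part (i) is close to the work of Cuf\'i, Ponce and Verdera \cite{CPV}, who studied the Lebesgue points of signed Riesz potentials of measures by means of a Calder\'on--Zygmund capacity. We give a short direct proof. Part (ii) follows from Theorem \ref{res:main} by duality.

Although the answer to the question above is negative, the same capacity appears in both theorems. So the product $g^\star D^\alpha f$, which is needed for a Leibniz rule, is well defined.

\begin{corollary}[Lebesgue points and the fractional variation]
If $f\in BV^{\alpha,\infty}(\R^n)$ and $g\in BV^{\alpha,p}(\R^n)$, then $|D^\alpha f|$-a.e.\ point is a Lebesgue point of $g$. In particular, if $\chi_E\in BV^{\alpha,\infty}(\R^n)$, then $E$ has density $0$ or $1$ at $|D^\alpha\chi_E|$-a.e.\ point.
\end{corollary}

\subsection{Organization of the paper}

Section \ref{sec:prel} states the known results that we use, and Section \ref{sec:space} contains four lemmas. Theorem \ref{res:main} and Corollary \ref{res:haus} are proved in Section \ref{sec:abs}, and Theorem \ref{res:rep} in Section \ref{sec:rep}.

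\section{Preliminaries}\label{sec:prel}

\subsection{General notation}

Throughout,
\[
s=n-\alpha\in(n-1,n),\qquad K(x)=\frac x{|x|^{s+1}}.
\]
For a scalar measure $\omega$, the convolution $K*\omega$ is a vector field. For an $\R^n$-valued measure $\mu$ we put $K*\mu=\sum_jK_j*\mu_j$. We denote by $\|\omega\|$ the total mass, by $M$ the centered Hardy--Littlewood maximal operator, and by $\varrho_t$ a standard mollifier supported in $B_t$. Constants $C$ depend only on $n,\alpha,p$ and, where it occurs, $\tau$. Summing over dyadic annuli gives
\begin{equation}\label{eq:tail}
\lambda(B_r(x))\le ar^s\ \text{ for all }r\ge t
\quad\Longrightarrow\quad
\int\frac{t\,d\lambda(y)}{(t+|x-y|)^{s+1}}\le Ca .
\end{equation}

We use the minimax theorem in the following form. Let $X$ be a compact convex subset of a Hausdorff topological vector space and let $Y$ be a convex set. If $\Psi\colon X\times Y\to\R$ is convex and lower semicontinuous in the first variable and concave in the second, then $\min_X\sup_Y\Psi=\sup_Y\min_X\Psi$.

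\subsection{Bessel capacities}

Let $G_\beta$ be the Bessel kernel, so that
\[
\Cp_p(E)=\inf\{\|g\|_{L^q}^q: g\ge0,\ G_\beta*g\ge1\text{ on }E\}.
\]
The following facts are in \cite[Sections 2.3, 2.5, 4.5, 5.1 and 6.3]{AH}. Here $\lambda$ is a finite nonnegative measure.
\begin{enumerate}[(C1)]
\item $\Cp_p$ is countably subadditive. A set is null if and only if it lies in $\{G_\beta*g=+\infty\}$ for some nonnegative $g\in L^q$.
\item $G_\beta*\lambda\in L^{q'}$ if and only if $\int W_p^\lambda\,d\lambda<+\infty$. A Borel set has positive capacity if and only if it carries a nonzero measure with this property.
\item The set $\{W_p^\lambda=+\infty\}$ is $\Cp_p$-null.
\item If $\alpha p'\le n$, sets of $\sigma$-finite $\Haus{n-\alpha p'}$ measure are $\Cp_p$-null, and $\Cp_p$-null sets have dimension at most $n-\alpha p'$. If $\alpha p'>n$, only the empty set is null.
\end{enumerate}
By (C2) and (C3), $\lambda\ll\Cp_p$ if and only if $W_p^\lambda<+\infty$ $\lambda$-a.e. We also need the Muckenhoupt--Wheeden inequality \cite[Theorem 3.6.2]{AH}.
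\begin{enumerate}[(C5)]
\item If $1<p<+\infty$ and $\sup_{0<r\le r_1}r^{-s}\lambda(B_r(\cdot))\in L^p$ for some $r_1>0$, then $G_\alpha*\lambda\in L^p$.
\end{enumerate}

\subsection{Singular integrals}

Set $R_\delta\omega(x)=\int_{|x-y|>\delta}K(x-y)\,d\omega(y)$ and $R_*\omega=\sup_{\delta>0}|R_\delta\omega|$. The next statement is a special case of the $Tb$ theorem of Hyt\"onen and Martikainen \cite[Section 2]{HM}. Their weak boundedness condition holds trivially for antisymmetric kernels.

\begin{theorem}[$T1$ theorem]\label{res:T1}
Let $\Phi\colon\R^n\to(0,+\infty)$ and $\Lambda(x,r)=(r+\Phi(x))^s$. Let $\nu$ be a finite measure with $\nu(B_r(x))\le\Lambda(x,r)$ for all $x,r$. Let $k$ be a bounded, real, antisymmetric kernel such that
\[
|k(x,y)|\le\frac{c}{\Lambda(x,|x-y|)},\qquad
|k(x,y)-k(x',y)|\le\frac{c\,|x-x'|}{|x-y|\,\Lambda(x,|x-y|)}
\]
whenever $|x-x'|\le|x-y|/2$. Then $Tg=\int k(\cdot,y)g(y)\,d\nu(y)$ satisfies
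\[
\|T\|_{L^2(\nu)\to L^2(\nu)}\le C_{n,s,c}\,(1+\|T1\|_*),
\]
where $\|g\|_*$ is the least $L$ such that $\inf_{a\in\R}\int_B|g-a|^2d\nu\le L^2\nu(10B)$ for all balls $B$.
\end{theorem}

\begin{theorem}[Riesz transforms and Wolff potentials]\label{res:wolff}
Let $\lambda$ be a finite, nonnegative, nonatomic measure with compact support.
\begin{enumerate}[(i)]
\item If the operators $g\mapsto R_\delta(g\lambda)$ are bounded on $L^2(\lambda)$ uniformly in $\delta$, then $\int W_\infty^\lambda\,d\lambda<+\infty$.
\item If $\int_0^\infty(r^{-s}\lambda(B_r(x)))^2\frac{dr}r\le1$ on $\supp\lambda$, then $\lambda(B_r(x))\le Cr^s$ for all balls, and $\lambda(\{R_*\omega>t\})\le C\|\omega\|/t$ for all finite measures $\omega$ and all $t>0$.
\end{enumerate}
\end{theorem}

Part (i) is due to \cite{MPV} for $n=1$ and is \cite[Theorem 1.1]{JNRT} for $n\ge2$. Part (ii) is \cite[Theorems 4.5 and 4.6]{ENV}; its weak-type estimate is due to Nazarov, Treil and Volberg.

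\section{The $BV^{\alpha,p}(\R^n)$ space and the Riesz kernel}\label{sec:space}

\begin{lemma}[Representation]\label{res:repr}
There is $\kappa=\kappa_{n,\alpha}\ne0$ with the following property. If $p\in[1,+\infty]$, $f\in BV^{\alpha,p}(\R^n)$ and $\mu=D^\alpha f$, then $\mu=Du$ for some $u\in BV_{\rm loc}(\R^n)$, and
\begin{equation}\label{eq:repr}
f=\kappa\,K*\mu+c_f,\qquad K_i*\mu_j=K_j*\mu_i\qquad\text{a.e.},
\end{equation}
where $c_f$ is a constant that vanishes if $p<+\infty$.
\end{lemma}

\begin{proof}
By density, the definition of $\mu$ extends to Schwartz test fields. Hence $\widehat\mu=i\xi|\xi|^{\alpha-1}\widehat f$ on $\R^n\setminus\{0\}$. Since $\widehat\mu$ is continuous, $\xi_i\widehat\mu_j=\xi_j\widehat\mu_i$ everywhere. So $\mu$ is curl-free, and therefore a gradient.

We have $\widehat K=-i\kappa^{-1}\xi|\xi|^{-1-\alpha}\in L^1_{\rm loc}$ for a constant $\kappa\neq0$. This gives the second identity. It also shows that the Fourier transform of $f-\kappa K*\mu$ is supported at the origin, so this function is a polynomial. As $K*\mu\in L^1+L^r$ for $r>n/s$, the polynomial is constant, and it is zero if $p<+\infty$.
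\end{proof}

Conversely, if $v\in BV(\R^n)$, then $Sv=(-\Delta)^{\frac{1-\alpha}2}v$ belongs to $BV^{\alpha,1}(\R^n)$ and $D^\alpha Sv=Dv$, see \cite[Lemma 3.28]{CS19}. By Lemma \ref{res:repr},
\begin{equation}\label{eq:S}
Sv=\kappa\,K*Dv\in L^1(\R^n),\qquad D^\alpha Sv=Dv .
\end{equation}

The next lemma is a version of the localization in \cite[Section 5.2]{CSS}.

\begin{lemma}[Cut-off]\label{res:cutoff}
If $h\in L^\infty(\R^n)$ and $\eta\in C_c^\infty(\R^n)$, then the distribution $D^\alpha(\eta h)-\eta D^\alpha h$ belongs to $L^1(\R^n;\R^n)$.
\end{lemma}

\begin{proof}
The operator $\varphi\mapsto\dive^\alpha(\eta\varphi)-\eta\dive^\alpha\varphi$ has kernel $\mu_{n,\alpha}(\eta(y)-\eta(x))(y-x)|y-x|^{-n-\alpha-1}$. This is integrable on $\R^n\times\R^n$, so Fubini's theorem applies.
\end{proof}

\begin{lemma}[Weak-type estimate]\label{res:weak}
Let $\lambda$ be a compactly supported nonnegative measure with $\int_0^\infty(r^{-s}\lambda(B_r(x)))^2\frac{dr}r\le a^2$ on $\supp\lambda$. Then, for all finite measures $\omega$ and all $t>0$,
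\[
\lambda(\{M(K*\omega)>t\})\le Ca\|\omega\|/t .
\]
\end{lemma}

\begin{proof}
Dividing $\lambda$ by $a$, we assume $a=1$. Let $m(x)=\sup_{r>0}r^{-s}|\omega|(B_r(x))$. Given $x$ and $r$, split $\omega$ into its restrictions $\omega_1$ and $\omega_2$ to $\overline{B_{2r}(x)}$ and to its complement. By Fubini's theorem, the mean of $|K*\omega_1|$ on $B_r(x)$ is at most $Cm(x)$. By \eqref{eq:tail}, $|K*\omega_2-R_{2r}\omega(x)|\le Cm(x)$ on $B_r(x)$. Thus $M(K*\omega)\le R_*\omega+Cm$. Theorem \ref{res:wolff}(ii) controls $R_*\omega$. It also gives $\lambda(B_r(x))\le Cr^s$, which controls $m$ by the $5r$-covering lemma.
\end{proof}

We finally record the Calder\'on--Zygmund decomposition of a $BV$ function.

\begin{lemma}[Whitney smoothing]\label{res:whitney}
Let $u\in BV(\R^n)$ and let $\Omega\subsetneq\R^n$ be open. There are $v\in BV(\R^n)$, smooth in $\Omega$, and balls $B_i=B_{r_i}(x_i)$ of bounded overlap, with $4r_i=\dist(x_i,\Omega^c)$, such that
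\[
\|v\|_{L^1}\le C_0\|u\|_{L^1},\qquad Dv\res\Omega^c=Du\res\Omega^c,\qquad \|Dv-Du\|\le C_0|Du|(\Omega),
\]
and $|\nabla v|\le C_0\sum_i\chi_{B_i}|Du|(B_i)/|B_i|$ in $\Omega$. The overlap and $C_0$ depend only on $n$.
\end{lemma}

\begin{proof}
Take a Whitney family $B_i$ and a smooth partition of unity $\psi_i$ on $\Omega$, with $\supp\psi_i\subset\frac12B_i$ and $|\nabla\psi_i|\le C/r_i$. Let $u_i$ be the mean of $u$ on $B_i$ and set $v=u+\sum_i\psi_i(u_i-u)$. By Poincar\'e's inequality, the $i$-th term has variation at most $C|Du|(B_i)$. Its $L^1$ norm is at most $2\|u\|_{L^1(B_i)}$. So the series converges in $BV$, and the first three properties follow.

At $x\in\frac12B_j$ we have $\nabla v=\sum_i(u_i-u_j)\nabla\psi_i$. If also $x\in\frac12B_i$, then $B_i\cap B_j$ contains a ball of radius comparable to both $r_i$ and $r_j$. Hence $|u_i-u_j|\le Cr_i^{1-n}(|Du|(B_i)+|Du|(B_j))$, which gives the last property.
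\end{proof}

\section{Absolute continuity of the fractional variation}\label{sec:abs}

In the next two subsections, $f\in BV^{\alpha,p}(\R^n)$, and $\mu=D^\alpha f=\sigma\nu$ with $\nu=|\mu|$ and $|\sigma|=1$. To prove Theorem \ref{res:main}(i), we fix a Borel set $E$ with $\nu(E)>0$ and show that $\Cp_p(E)>0$.

\subsection{The regime $p\in(1,+\infty)$}

The first lemma holds for $p=+\infty$ as well.

\begin{lemma}[A set with almost constant direction]\label{res:good}
Let $\eps\in(0,\frac12]$. There are a unit vector $e$, a radius $r_0>0$ and a compact set $F\subset E$, with $\nu(F)>0$ and $\operatorname{diam}F\le r_0/2$, such that, for $x\in F$ and $0<r\le r_0$,
\begin{gather}
\int_{B_r(x)}|\sigma-e|^2\,d\nu\le\eps^2\nu(B_r(x)),\label{eq:flat}\\
\nu(B_{r/2}(x))\le Cr^s\inf_{B_r(x)}Mf.\label{eq:growth}
\end{gather}
\end{lemma}

\begin{proof}
Choose $e$ such that $|\sigma-e|<\eps/2$ on a subset of $E$ of positive measure. The Besicovitch differentiation theorem and Egorov's theorem give $F$ and $r_0$ satisfying \eqref{eq:flat}. In particular, $\nu(B_r(x))\le2e\cdot\mu(B_r(x))$ for $x\in F$ and $r\le r_0$.

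Let $\phi\in C_c^\infty(B_1)$ be radially nonincreasing, with $\phi=1$ on $B_{1/2}$. Then $|\nabla^\alpha\phi(y)|\le C(1+|y|)^{-n-\alpha}$. Integrating over the superlevel sets of $\phi$, which are balls, we get
\[
\nu(B_{r/2}(x))\le2e\cdot\int\phi\Big(\frac{y-x}r\Big)d\mu(y)
\le Cr^s\int\frac{r^\alpha|f(y)|}{(r+|y-x|)^{n+\alpha}}\,dy .
\]
The last integral is at most $CMf(z)$ for every $z\in B_r(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{res:main}(i) for $p<+\infty$]
Take $\eps=\frac12$ and $\lambda=\nu\res F$. If $r\le r_0/4$ and $B_r(z)$ contains a point $x\in F$, then $\lambda(B_r(z))\le\nu(B_{2r}(x))\le Cr^sMf(z)$ by \eqref{eq:growth}. Since $Mf\in L^p$, (C5) gives $G_\alpha*\lambda\in L^p$. Hence $\Cp_p(F)>0$ by (C2).
\end{proof}

\subsection{The regime $p=+\infty$}

\begin{proof}[Proof of Theorem \ref{res:main}(i) for $p=+\infty$]
We apply Lemma \ref{res:good} with a number $\eps=\eps(n,\alpha)$ to be chosen in Step 5. By \eqref{eq:growth} and the finiteness of $\nu$, after dividing $f$ by a positive constant we have
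\begin{equation}\label{eq:norm}
\nu(B_r(x))\le r^s\qquad\text{for all }x\in F,\ r>0 .
\end{equation}
Fix $\delta>0$. Below, $A$ denotes constants that may depend on $f$, $F$ and $r_0$ but not on $\delta$. The constants $C$ depend only on $n$ and $\alpha$.

\smallskip
\emph{Step 1: the suppressed kernel.}
Set $\Phi=\delta+\dist(\cdot,F)$ and
\[
k(x,y)=\frac{x-y}{\big(|x-y|^2+\Phi(x)\Phi(y)\big)^{\frac{s+1}2}},\qquad
T_jg(x)=\int k_j(x,y)g(y)\,d\nu(y).
\]
By \eqref{eq:norm}, $\nu(B_r(x))\le(r+\Phi(x))^s$ for all $x\in\R^n$ and $r>0$. Since $\Phi$ is $1$-Lipschitz,
\[
|x-y|^2+\Phi(x)\Phi(y)\ge\tfrac12\big(|x-y|^2+\Phi(x)^2+\Phi(y)^2\big).
\]
Estimating $k$ and its gradient, we obtain, for $|x-x'|\le|x-y|/2$,
\begin{equation}\label{eq:kernel}
|k(x,y)|\le\frac C{(|x-y|+\Phi(x)+\Phi(y))^s},\qquad
|k(x,y)-k(x',y)|\le\frac{C|x-x'|}{(|x-y|+\Phi(x))^{s+1}} .
\end{equation}
The kernel is bounded, so $N=\max_j\|T_j\|_{L^2(\nu)\to L^2(\nu)}$ is finite. By Theorem \ref{res:T1},
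\begin{equation}\label{eq:N}
N\le C\big(1+\max_j\|T_j1\|_*\big).
\end{equation}

\emph{Step 2: testing on $\sigma$.}
Fix $x$ and put $t=\Phi(x)$. We claim that
\[
|k(x,y)-(K*\varrho_t)(x-y)|\le\frac{Ct}{(t+|x-y|)^{s+1}} .
\]
If $|x-y|\le2t$, both terms are $O(t^{-s})$. If $|x-y|>2t$, then $\Phi(y)\le2|x-y|$, so both terms differ from $K(x-y)$ by $O(t|x-y|^{-s-1})$. This proves the claim.

By \eqref{eq:tail}, it follows that $|T_i\sigma_j(x)-\varrho_t*(K_i*\mu_j)(x)|\le C$. Since $f$ is bounded, \eqref{eq:repr} now yields, everywhere and for all $i,j$,
\begin{equation}\label{eq:test}
\Big|\sum_jT_j\sigma_j\Big|\le A,\qquad |T_i\sigma_j-T_j\sigma_i|\le A .
\end{equation}

\emph{Step 3: from $\sigma$ to the constant function.}
Consider the bilinear map
\[
L(a,b)=(a\cdot b)e+(b\cdot e)a-(a\cdot e)b,\qquad a,b\in\R^n.
\]
Since $L(a,e)=a$, we have $k=L(k,\sigma)+L(k,e-\sigma)$. The $i$-th component of $\int L(k(x,y),\sigma(y))\,d\nu(y)$ is
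\[
e_i\sum_jT_j\sigma_j+\sum_je_j(T_i\sigma_j-T_j\sigma_i),
\]
where $e_j$ are the coordinates of $e$. This is bounded by \eqref{eq:test}.

Let $U=\{\dist(\cdot,F)<r_0/2\}$ and $g=(e-\sigma)\chi_U$. For $y\notin U$ we have $|k(x,y)|\le Cr_0^{-s}$, and $\nu$ is finite. Therefore
\begin{equation}\label{eq:T1}
T_i1=b_i+\sum_{j,l}c_{ijl}\,T_jg_l,\qquad |b_i|\le A,
\end{equation}
with constants $|c_{ijl}|\le3$. Moreover, $U\subset B_{r_0}(x')$ for each $x'\in F$. So \eqref{eq:flat} gives
\begin{equation}\label{eq:small}
\int_{B_R(x')}|g|^2\,d\nu\le\eps^2\nu(B_R(x'))\qquad\text{for all }x'\in F\text{ and \emph{all} }R>0 .
\end{equation}

\emph{Step 4: the bound $\|T_jg_l\|_*\le C+\eps N$.}
Let $B=B_r(x)$ and recall that $|g|\le2$. By \eqref{eq:kernel}, and by \eqref{eq:tail} with $t=r+\Phi(x)$, the oscillation of $T_j(g_l\chi_{\R^n\setminus2B})$ on $B$ is at most $C$. It remains to treat $T_j(g_l\chi_{2B})$.

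If $r<\Phi(x)/4$, then $\Phi\ge\Phi(x)/2$ on $2B$ and $\nu(2B)\le C\Phi(x)^s$. Hence $|T_j(g_l\chi_{2B})|\le C$.

If $r\ge\Phi(x)/4$, choose $x'\in F$ with $|x-x'|\le4r$. Then $2B\subset B_{6r}(x')\subset10B$, and \eqref{eq:small} gives
\[
\|T_j(g_l\chi_{2B})\|_{L^2(\nu)}\le N\|g\chi_{2B}\|_{L^2(\nu)}\le\eps N\,\nu(10B)^{1/2}.
\]

\emph{Step 5: absorption.}
Combining \eqref{eq:N}, \eqref{eq:T1} and Step 4, we find $N\le A+C_1\eps N$, with $C_1$ depending only on $n$ and $\alpha$. We choose $\eps$ so that $C_1\eps\le\frac12$. Since $N$ is finite, $N\le2A$, uniformly in $\delta$.

Let $\lambda=\nu\res F$, which is nonatomic by \eqref{eq:norm}. On $F$ we have $\Phi=\delta$, so for $x,y\in F$
\[
\big|k(x,y)-K(x-y)\chi_{\{|x-y|>\delta\}}\big|\le\frac{C\delta}{(\delta+|x-y|)^{s+1}} .
\]
By \eqref{eq:tail} and Schur's test, the right-hand side is the kernel of an operator of norm at most $C$ on $L^2(\lambda)$. So the truncated Riesz transforms are uniformly bounded on $L^2(\lambda)$. Theorem \ref{res:wolff}(i) and (C2) give $\Cp_\infty(F)>0$.
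\end{proof}

\subsection{Approximation of $BV$ gradients}

\begin{proof}[Proof of Theorem \ref{res:main}(ii)]
Let $\nu=|Du|\ll\Cp_p$ and $\eps>0$. Define
\begin{align*}
Y&=\{\omega\in C_c^\infty(\R^n):\|\omega\|_{L^1}+\|\omega\|_{L^{p'}}\le1\},\\
X&=\{v\in BV(\R^n):\|v\|_{L^1}\le C_0\|u\|_{L^1},\ \|Dv-Du\|\le2C_0\eps\}.
\end{align*}
It suffices to find $v\in X$ with $Sv\in L^p$: by \eqref{eq:S}, we can then take $f=Sv$.

\smallskip
\emph{Step 1: a uniform level.}
We claim that there is $t>0$ such that
\begin{equation}\label{eq:level}
\nu(\{M(K*\omega)>t\})\le2\eps\qquad\text{for all }\omega\in Y .
\end{equation}
By (C3), there is a compact set $F$ with $\nu(F^c)<\eps$ on which $W_p^\nu$ is bounded. Let $\lambda=\nu\res F$. If $p=+\infty$, the finite measure $\lambda$ satisfies the hypothesis of Lemma \ref{res:weak} for some $a$, and \eqref{eq:level} follows.

If $p<+\infty$, then $G_\alpha*\lambda\in L^p$ by (C2). Since $M(|\cdot|^{-s})\le C|\cdot|^{-s}\le C(G_\alpha+1)$, we get
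\[
\int M(K*\omega)\,d\lambda\le C\|\omega\|_{L^{p'}}\|G_\alpha*\lambda\|_{L^p}+C\|\omega\|_{L^1}\|\lambda\| .
\]
Now \eqref{eq:level} follows from Chebyshev's inequality.

\smallskip
\emph{Step 2: one test function.}
Let $\omega\in Y$. The field $K*\omega$ is continuous and vanishes at infinity, so $\Omega=\{M(K*\omega)>t\}$ is open and bounded. Let $v$ and $B_i$ be given by Lemma \ref{res:whitney}. By \eqref{eq:level}, $v\in X$.

On $\Omega^c$ we have $|K*\omega|\le t$. The center of $B_i$ is at distance $4r_i$ from $\Omega^c$, so the mean of $|K*\omega|$ on $B_i$ is at most $5^nt$. Therefore
\[
\Big|\int\omega\,Sv\,dx\Big|=\Big|\kappa\int(K*\omega)\cdot dDv\Big|
\le Ct\,\nu(\Omega^c)+Ct\sum_i\nu(B_i)\le Ct\|\nu\| .
\]

\emph{Step 3: all test functions.}
The set $X$ is convex and compact in $L^1_{\rm loc}$. The map $v\mapsto\int(K*\omega)\cdot dDv$ is continuous on $X$, because $K*\omega\in C_0(\R^n;\R^n)$. By the minimax theorem, a single $v\in X$ satisfies $\int\omega\,Sv\,dx\le Ct\|\nu\|$ for all $\omega\in Y$. By duality, $Sv\in L^\infty+L^p$. Since also $Sv\in L^1$, we conclude that $Sv\in L^p$.
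\end{proof}

\subsection{The null sets}

\begin{lemma}[Separation]\label{res:sep}
Let $\mathcal A$ be a weak* compact convex set of nonnegative measures on a compact subset of $\R^n$, and let $E$ be a Borel set. Suppose that, for each $m\in\mathcal A$, the measure $m\res E$ is concentrated on a $\Cp_p$-null set. Then there is one Borel $\Cp_p$-null set $Z$ such that $m(E\setminus Z)=0$ for all $m\in\mathcal A$.
\end{lemma}

\begin{proof}
For nonnegative $g\in L^q$, let $\phi_g=(1-G_\beta*g)_+$. This function is upper semicontinuous in $x$, and it is convex and nonincreasing in $g$. For any $P\subset\R^n$ set
\[
\Gamma(P)=\inf_{g\ge0}\Big\{\|g\|_{L^q}+\sup_{m\in\mathcal A}\int_P\phi_g\,dm\Big\},
\]
where $\int_P\phi_g\,dm$ is the outer measure of $P$ for $\phi_gm$.

\smallskip
\emph{Step 1: $\Gamma$ is a Choquet capacity.}
It is clearly monotone. Let $P_j\downarrow P$ be compact. The functions $m\mapsto\int_{P_j}\phi_g\,dm$ are upper semicontinuous and decreasing in $j$ on the compact set $\mathcal A$. So their suprema converge to the supremum of the limit, and $\Gamma(P_j)\to\Gamma(P)$.

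Now let $P_j\uparrow P$ be arbitrary. Choose $g_j$ with $\|g_j\|_{L^q}+b_j\le\Gamma(P_j)+1/j$, where $b_j=\sup_m\int_{P_j}\phi_{g_j}dm$. Along a subsequence, $\|g_j\|_{L^q}\to a$, $b_j\to b$ and $g_j\rightharpoonup g$ in $L^q$. Given $\eps>0$, Mazur's lemma provides convex combinations $\tilde g_j$ of $g_j,g_{j+1},\dots$ with $\|\tilde g_j-g\|_{L^q}\le2^{-j}\eps$. The function $h=g+\sum_j|\tilde g_j-g|$ dominates every $\tilde g_j$, and $\|h\|_{L^q}\le a+\eps$. By convexity, $\int_{P_j}\phi_h\,dm\le\sup_{i\ge j}b_i$ for all $m\in\mathcal A$. Letting $j\to\infty$, we get
\[
\Gamma(P)\le a+b+\eps\le\lim_j\Gamma(P_j)+\eps .
\]

\emph{Step 2: conclusion.}
Let $P\subset E$ be compact. For each $m\in\mathcal A$, by (C1) there is $g$ of arbitrarily small norm with $\phi_g=0$ $m$-a.e.\ on $P$. The minimax theorem then gives $\Gamma(P)=0$. By Choquet's capacitability theorem, $\Gamma(E)=0$.

Choose $g_j$ with $\|g_j\|_{L^q}+\sup_m\int_E\phi_{g_j}dm\le2^{-j}$, and set $Z=\{\sum_jG_\beta*g_j=+\infty\}$. This set is null by (C1). Outside $Z$ we have $\phi_{g_j}\to1$, so $m(E\setminus Z)=0$ by Fatou's lemma.
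\end{proof}

\begin{proof}[Proof of Theorem \ref{res:main}(iii)]
By Lemma \ref{res:repr}, $D^\alpha f$ is the gradient of a $BV_{\rm loc}$ function. By the coarea formula and De Giorgi's rectifiability theorem \cite[Chapter 3]{AFP}, it vanishes on purely unrectifiable Borel sets. Together with (i), this proves sufficiency. Conversely, assume that $|D^\alpha f|(E)=0$ for all $f\in BV^{\alpha,p}(\R^n)$.

\smallskip
\emph{Step 1: for $u\in BV(\R^n)$, the measure $|Du|\res E$ is concentrated on a $\Cp_p$-null set.}
By countable subadditivity, there is a Borel $\Cp_p$-null set $Z$ of maximal $|Du|$-measure. Then $|Du|\res Z^c\ll\Cp_p$. Suppose that some compact $F\subset E\setminus Z$ has $|Du|(F)>0$. Apply Lemma \ref{res:whitney} with $\Omega=F^c$. The resulting $v$ satisfies
\[
|Dv|=|Du|\res F+|\nabla v|\,\Leb n\res F^c\ll\Cp_p .
\]
By (ii), there is $f\in BV^{\alpha,p}(\R^n)$ with $|D^\alpha f|(F)>0$, a contradiction.

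\smallskip
\emph{Step 2: superpositions of graphs.}
For $l\in\mathbb N$, let $\mathcal G_l$ be the compact space of $l$-Lipschitz functions $\gamma\colon[-l,l]^{n-1}\to[-l,l]$. Let $m_\gamma$ be the image of $\Leb{n-1}$ under $x'\mapsto(x',\gamma(x'))$; for $n=1$ it is a Dirac mass. Let $\mathcal A$ be the set of measures $m=\int m_\gamma\,d\pi(\gamma)$, where $\pi$ is a probability on $\mathcal G_l$. This set is convex and weak* compact.

The sets $E_\gamma=\{x'\in(-l,l)^{n-1},\ \gamma(x')<x_n<l+1\}$ have uniformly bounded perimeter. Hence $u=\int\chi_{E_\gamma}\,d\pi(\gamma)$ is in $BV(\R^n)$, and $D_nu=m$ on $\{x_n<l+1\}$. Thus $m\le|Du|$. By Step 1 and Lemma \ref{res:sep}, there is a Borel $\Cp_p$-null set $Z_l$ with $m_\gamma(E\setminus Z_l)=0$ for all $\gamma\in\mathcal G_l$.

Repeat this in each coordinate direction, and let $E_2$ be the intersection of $E$ with the union of all the sets $Z_l$ so obtained. Up to an $\Haus{n-1}$-null set, every Lipschitz graph is covered by countably many Lipschitz graphs over coordinate hyperplanes. Hence $E_1=E\setminus E_2$ is purely unrectifiable.
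\end{proof}

\subsection{Examples and the optimal dimension}

\begin{example}[Sharpness in every dimension]\label{exa:cantor}
Let $p\in[\frac1{1-\alpha},+\infty]$ and $d=1-\alpha p'\in[0,1)$. Fix $a>1/(q'-1)$ and put $h(r)=r^d\log^{-a}(1/r)$. Let $H\subset[0,1]$ be a symmetric Cantor set whose $2^j$ intervals of generation $j$ have length $\ell_j$, where $h(\ell_j)=c\,2^{-j}$ and $c>0$ is small. Its natural measure $m$ satisfies $m(B_r(t))\approx h(r)$ for $t\in H$ and small $r$. The compact set $E=[0,1]^{n-1}\times H$ has dimension $n-\alpha p'$.

Let $u(x)=\psi(x)\,m((-\infty,x_n])$, where $\psi\in C_c^\infty(\R^n)$ equals $1$ near $[0,1]^n$. Then $|Du|\res E=(\Leb{n-1}\otimes m)\res E$, and all small balls satisfy $|Du|(B_r(x))\lesssim r^{n-1}h(r)$. By the choice of $a$, the potential $W_p^{|Du|}$ is bounded. Theorem \ref{res:main}(ii) gives $f\in BV^{\alpha,p}(\R^n)$ such that $|D^\alpha f|$ and $|Du|\res E$ are not mutually singular. In particular, $|D^\alpha f|(E)>0$.

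By differentiation of measures, $\liminf_{r\to0^+}|D^\alpha f|(B_r(x))/(r^{n-1}h(r))>0$ on a set of positive $|D^\alpha f|$-measure. As $a$ can be arbitrarily close to $1/(q'-1)$, the outer exponent in $W_p$, and in particular in \eqref{eq:square}, cannot be lowered.
\end{example}

\begin{proof}[Proof of Corollary \ref{res:haus}]
Part (ii) follows from Theorem \ref{res:main}(i), (C4) and Example \ref{exa:cantor}. For part (i), we saw above that purely unrectifiable Borel sets are null for every $p\ge1$. If $E$ is not purely unrectifiable, then $|Du|(E)>0$ for some $u=\chi_{E_\gamma}$, up to a permutation of coordinates. If $1<p<\frac1{1-\alpha}$, then $\alpha p'>1$, so $|Du|\ll\Cp_p$ by (C4). Theorem \ref{res:main}(ii) then gives $f\in BV^{\alpha,p}\cap BV^{\alpha,1}$ with $|D^\alpha f|(E)>0$. This also settles $p=1$.
\end{proof}

\section{Capacity and precise representative}\label{sec:rep}

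\subsection{Existence of the precise representative}

\begin{proof}[Proof of Theorem \ref{res:rep}(i)]
Let $\mu=D^\alpha f$.

\smallskip
\emph{Step 1: the case $\tau=1$.}
The Borel function
\[
\Theta(x)=\inf_{c\in\mathbb Q}\ \limsup_{r\to0^+}\frac1{|B_r|}\int_{B_r(x)}|f-c|\,dy
\]
vanishes exactly at the Lebesgue points of $f$. Suppose that $\Cp_\infty(\{\Theta>t\})>0$ for some $t>0$. By (C2) and Egorov's theorem, there is a nonzero measure $\lambda$, with compact support in $\{\Theta>t\}$, such that
\[
a(\ell)^2:=\sup_{x\in\supp\lambda}\int_0^{4\ell}\big(r^{-s}\lambda(B_r(x))\big)^2\,\frac{dr}r\to0\qquad\text{as }\ell\to0^+ .
\]
Take a grid of open cubes $Q$ of diameter $\ell$ with $\lambda$-null boundaries. For $x\in\overline Q$ and $r\ge2\ell$ we have $\lambda(Q\cap B_r(x))=\lambda(Q)$. So $\lambda\res Q$ satisfies the hypothesis of Lemma \ref{res:weak} with constant $Ca(\ell)$.

By \eqref{eq:repr}, $f-\kappa K*(\mu\res Q)$ is continuous in $Q$. Hence $\Theta\le|\kappa|\,M(K*(\mu\res Q))$ in $Q$. Applying Lemma \ref{res:weak} to each component of $\mu$, we get
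\[
\|\lambda\|=\sum_Q\lambda(Q)\le\frac{Ca(\ell)}t\sum_Q|\mu|(Q)\le\frac{Ca(\ell)\|\mu\|}t .
\]
Letting $\ell\to0^+$ gives a contradiction.

\smallskip
\emph{Step 2: higher exponents.}
Outside a set of $\sigma$-finite $\Haus s$ measure we have $|\mu|(B_r(x))=o(r^s)$, see \cite[Theorem 2.56]{AFP}. That set is $\Cp_\infty$-null by (C4). At the remaining points,
\[
P(x,r):=\int\frac{r\,d|\mu|(y)}{(r+|x-y|)^{s+1}}\to0\qquad\text{as }r\to0^+ .
\]
So it suffices to prove that $\|f-f_{x,r}\|_{L^\tau(B_r(x))}\le Cr^{n/\tau}P(x,r)$.

Suppose that $\mu=\mu'+\mu''$, where $\mu'=\mu$ on $B_{2r}(x)$, $\mu'$ is concentrated on $B_{3r}(x)$ and $\|\mu'\|\le C|\mu|(B_{3r}(x))$. Then $K*\mu''$ oscillates by at most $CP(x,r)$ on $B_r(x)$. It remains to choose $\mu'$ so that
\[
\|K*\mu'\|_{L^\tau(B_r(x))}\le Cr^{\frac n\tau-s}\|\mu'\| .
\]
If $\tau<n/s$, we take $\mu'=\mu\res B_{2r}(x)$ and use Minkowski's inequality.

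If $n\ge2$ and $\tau=n/s$, we write $\mu=Du$ and take $\mu'=Dw$, where $w=\psi(u-u_{x,3r})$. Here $\psi\in C_c^\infty(B_{3r}(x))$ equals $1$ on $B_{2r}(x)$ and satisfies $|\nabla\psi|\le C/r$. Poincar\'e's inequality gives the bound on $\|\mu'\|$. The required estimate is then the Sobolev inequality $\|Sw\|_{L^{n/s}}\le C\|D^\alpha Sw\|$ of \cite[Theorem 3.9]{CS19}, combined with \eqref{eq:S}.
\end{proof}

\subsection{Failure on sets of zero capacity}

\begin{lemma}[Bumps of small fractional variation]\label{res:bump}
Let $H\subset\R$ be a nonempty compact $\Cp_\infty$-null set, let $U\supset H$ be open, and let $\eps>0$. There is $g\in C_c^\infty(U)$ with $0\le g\le1$, $g>1-\eps$ on $H$, and $\|\nabla^\alpha g\|_{L^1}<\eps$.
\end{lemma}

\begin{proof}
Let $Y=\{g\in C_c^\infty(U):0\le g\le1\}$. If the claim fails, then $\max_H(1-g)+\|\nabla^\alpha g\|_{L^1}\ge\eps$ for all $g\in Y$. Apply the minimax theorem on the product of the probabilities on $H$ and the unit ball of $L^\infty(\R)$, with their weak* topologies. We obtain a probability $\lambda$ on $H$ and $h\in L^\infty(\R)$ such that
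\begin{equation}\label{eq:dual}
\int(1-g)\,d\lambda-\langle D^\alpha h,g\rangle\ge\eps\qquad\text{for all }g\in Y .
\end{equation}
In particular, $\langle D^\alpha h,g\rangle\le1$ on $Y$. If $\chi\in Y$ equals $1$ on a compact set and $g\in Y$ is supported in that set, then $\chi-g\in Y$. Hence $\langle D^\alpha h,g\rangle\ge\langle D^\alpha h,\chi\rangle-1$. It follows that $D^\alpha h$ is a Radon measure in $U$.

Now use \eqref{eq:dual} with functions equal to $1$ on $H$ whose supports shrink to $H$. This gives $D^\alpha h(H)\le-\eps$. Take $\eta\in Y$ equal to $1$ on $H$. By Lemma \ref{res:cutoff}, $\eta h\in BV^{\alpha,\infty}(\R)$. Since $|H|=0$, the same lemma gives $D^\alpha(\eta h)(H)\le-\eps$. This contradicts Theorem \ref{res:main}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{res:rep}(ii)]
We may assume $H\ne\emptyset$. Put $\eps_j=10^{-j}$ and let $U_1\supset H$ be bounded and open. Given $U_j$, let $g_j$ be provided by Lemma \ref{res:bump} for $U_j$ and $\eps_j$. Choose $r_j\in(0,\eps_j)$ so that $g_j>1-\eps_j$ on $V_j=H+(-r_j,r_j)$. Then choose an open set $U_{j+1}$ with $H\subset U_{j+1}\subset V_j$ and $|U_{j+1}|\le\eps_jr_j$. Note that $V_j\subset U_j$.

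The series $w=\sum_j(-1)^{j+1}g_j$ and the series of the fractional gradients both converge in $L^1(\R)$. On $V_j$, the $j$-th partial sum is within $\frac19$ of $1$ if $j$ is odd, and within $\frac19$ of $0$ if $j$ is even. Outside $U_{j+1}$, this partial sum equals $w$. In particular, $|w|\le3$ a.e.

Let $h(x)=w(x_n)$. For a test field $\varphi$, evaluating Fourier transforms at $\xi'=0$ gives $\int\dive^\alpha\varphi(x',\cdot)\,dx'=\nabla^\alpha\int\varphi_n(x',\cdot)\,dx'$. Hence $D^\alpha h=(0,\dots,0,\nabla^\alpha w(x_n))$ is locally integrable. Take $\eta\in C_c^\infty(\R^n)$ equal to $1$ near $[0,1]^{n-1}\times H$. By Lemma \ref{res:cutoff}, $f=\eta h\in BV^{\alpha,\infty}(\R^n)$.

Let $x\in[0,1]^{n-1}\times H$. Every $y\in B_{r_j}(x)$ has $y_n\in V_j$, and the proportion of this ball where $y_n\in U_{j+1}$ is at most $C\eps_j$. Therefore
\[
\limsup_{r\to0^+}f_{x,r}\ge\tfrac89,\qquad\liminf_{r\to0^+}f_{x,r}\le\tfrac19 .
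\]

Finally, let $H$ be a self-similar Cantor set with $0<\Haus{1-\alpha}(H)<+\infty$. It is $\Cp_\infty$-null by (C4), while $\Haus{n-\alpha}([0,1]^{n-1}\times H)>0$.
\end{proof}

\begin{remark}[The extent of Theorem \ref{res:rep}]
If $\Cp_\infty(H)>0$ in $\R$, then $\Cp_\infty([0,1]^{n-1}\times H)>0$ in $\R^n$, as one sees by applying (C2) to a product measure. So Theorem \ref{res:rep} describes exactly the compact sets on which $f^\star$ can fail to exist when $n=1$, and the cylinders with this property when $n\ge2$. We do not characterize general exceptional sets of $f^\star$ for $n\ge2$.
\end{remark}

\end{document}
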